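\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textit{Proof.} }{\hfill$\Box$\medskip}

\def\Z{\mathbb{Z}}
\def\E{\mathsf{E}}
\def\D{\mathcal{D}}
\def\X{\mathcal{X}}
\def\B{\mathcal{B}}
\def\Gr{{\mathbf G}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\title{Additive energy, sumsets and the optimal arithmetic regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Let $A$ be a subset of an abelian group with additive energy at least $|A|^3/K$. We ask for disjoint subsets of $A$ with small doubling which together keep a proportion $p$ of this energy. We show that the best possible bound for their doubling constants is $\exp(\Theta(\log^2K/\log(1/p)))$. In particular, the arithmetic regularity lemma of Green and Sisask holds with the bound $\exp(O(\log^2K))$ in place of $\exp(K^{1/3+o(1)})$. A matching construction in the integers shows that the lemma has no polynomial version.
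}

\section{Introduction}

Let $\Gr$ be an abelian group and let $A,B\subseteq\Gr$ be finite non--empty sets. One way to measure additive structure is by the size of the {\it sumset} $A+B=\{a+b: a\in A,\,b\in B\}$, and in particular by the {\it doubling constant} $\D[A]=|A+A|/|A|$. Another is by the {\it common additive energy}
\[
\E(A,B)=|\{(a_1,b_1,a_2,b_2)\in A\times B\times A\times B ~:~ a_1+b_1=a_2+b_2\}|\,.
\]
We write $\E(A)=\E(A,A)$ and call the solutions counted by $\E(A)$ the {\it additive quadruples} of $A$. A small sumset forces a large energy, since
\begin{equation}\label{f:CS}
\E(A,B)\,|A\pm B|\ge |A|^2|B|^2\,.
\end{equation}
The Balog--Szemer\'edi--Gowers theorem \cite{BS,Gowers} is a partial converse. We quote it in the form due to Reiher and Schoen \cite[Theorem 1.2]{RS}; see \cite{Bloom,Zhi} for improvements of the exponent $4$.

\begin{theorem}\label{t:BSG}
If $\E(A)\ge|A|^3/K$, then there is $A'\subseteq A$ with $|A'|\ge|A|/(2\sqrt K)$ and $|A'-A'|\ll K^4|A'|$.
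\end{theorem}

The set $A'$ is only guaranteed to contain a proportion $K^{-O(1)}$ of the additive quadruples of $A$, whereas in counting problems one has to account for nearly all of them. For this purpose Green and Sisask \cite[Proposition 3.2]{GS} split an arbitrary set into a noise term and components of small doubling which do not communicate with each other. A result of the same kind for graphs had been found by Elekes and Ruzsa \cite{ER}. Following \cite{Sh2}, we call this decomposition the {\it arithmetic regularity lemma}. The bound for the doubling constants in \cite{GS} is exponential in a power of the parameters. The best bound known to us is due to Shkredov \cite[Section 5]{Sh2}.

\begin{theorem}\label{t:Sh}
Let $\E(A)=|A|^3/K$ and $\eps,\omega\in(0,1/4]$. Then $A=A_1\sqcup\dots\sqcup A_k\sqcup\Omega$, where $|A_j|\ge\sqrt{\omega/2K}\,|A|$, $\E(A_i,A_j)\le\eps|A_i|^2|A_j|^2/|A|$ for $i\neq j$, $\E(\Omega,A)\le\omega\E(A)$, and
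\[
\log\D[A_j]\ll K^{1/3}(\omega\eps)^{-2/3}\log^2(K/\omega\eps)\,.
\]
\end{theorem}

Theorem \ref{t:Sh} is deduced from a bound for the doubling of a set all of whose partitions have large common energy. An example in \cite{Sh2} shows that this intermediate bound is necessarily exponential in a power of its parameter. On the other hand, the dependences in Theorem \ref{t:BSG}, in the criterion for small doubling from \cite{Sh1} and in Marton's conjecture \cite{GGMT} are all polynomial, and one might hope for a polynomial regularity lemma as well. We show that the truth lies strictly between these two possibilities, and we determine it.

For $K\ge2$ and $p\in(0,1)$ let $\Delta(K,p)$ be the least $\Delta$ with the following property. Every finite subset $A$ of an abelian group with $\E(A)\ge|A|^3/K$ has pairwise disjoint subsets $A_1,\dots,A_k$ such that
\[
\D[A_j]\le\Delta\quad\mbox{for all } j\,,\qquad\mbox{and}\qquad\sum_{j=1}^k\E(A_j)\ge p\,\E(A)\,.
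\]
Our main result (see Theorems \ref{t:upper} and \ref{t:lower} below) is the following.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that for all sufficiently large $K$ and all $p$ with $K^{-c}\le p\le1-K^{-1/3}$ one has
\[
\frac{\log^2K}{\log(1/p)}\ll\log\Delta(K,p)\ll\frac{\log^2K}{\log(1/p)}\,.
\]
The lower bound is attained by arbitrarily large sets of integers.
\end{theorem}

At one end of the range this strengthens the Balog--Szemer\'edi--Gowers theorem: a proportion $K^{-\delta}$ of the energy can be kept with doubling $K^{O(1/\delta)}$, and the order of this exponent is sharp. Keeping one per cent of the energy already requires doubling $\exp(\Omega(\log^2K))$. At the other end we obtain the regularity lemma.

\begin{theorem}\label{t:reg}
Let $\E(A)=|A|^3/K$ and $\eps,\omega\in(0,1/4]$. Then $A=A_1\sqcup\dots\sqcup A_k\sqcup\Omega$, where
\begin{itemize}
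\item[$(i)$] $|A_j|\ge\sqrt{\omega/2K}\,|A|$ for all $j$;
\item[$(ii)$] $\log\D[A_j]\ll\min\{\omega^{-1}\log(K/\omega),\,(K/\omega)^{1/3}\}\cdot\log(K/\omega\eps)$ for all $j$;
\item[$(iii)$] $\E(A_i,A_j)\le\eps|A_i|^2|A_j|^2/|A|$ for $i\neq j$;
\item[$(iv)$] $\sum_j\E(A_j)\ge(1-\omega)\E(A)$, and in particular $\E(\Omega,A)\le\omega\E(A)$.
\end{itemize}
\end{theorem}

Bound $(ii)$ improves Theorem \ref{t:Sh} for all values of the parameters. For $\omega\ge K^{-1/3}$ and $\eps\ge K^{-O(1)}$ it reads $\log\D[A_j]\ll\omega^{-1}\log^2K$, which is optimal in both $K$ and $\omega$ by Theorem \ref{t:main}. We do not claim optimality for smaller $\omega$. In Section \ref{sec:app} we obtain the same upper bound for arbitrary linear equations and for sums along a graph.

Let us indicate where the ideas come from. As in \cite{GS}, we begin by cutting $A$ into pieces with the help of Theorem \ref{t:BSG}. Instead of merging all pieces which communicate, we then use the region growing method from the theory of graph algorithms \cite{Aw,LR}. The main new ingredient is the counterexample. Chains of sets in which only neighbours communicate appear in \cite{ER,Sh2}, and sets of the form ``subgroup plus Sidon set'' are familiar from the study of additive energy, see, e.g., \cite{BK}. We observe that a set of this form can communicate at full strength with two structures which are polynomially far apart, and we arrange such sets along the edges of a cube.

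\section{Definitions}

All sets are finite. We write $[N]=\{1,\dots,N\}$, $c\cdot A=\{ca: a\in A\}$, and $kA$ for the $k$--fold sumset. The constants in $\ll$, $\gg$ and $O(\cdot)$ are absolute unless we say otherwise. Logarithms are natural. A set is a {\it Sidon set} if $s_1+s_2=s_3+s_4$ has only the solutions with $\{s_1,s_2\}=\{s_3,s_4\}$ in it.

We need two standard tools, see \cite{TV}. The Ruzsa triangle inequality states that
\begin{equation}\label{f:tri}
|X||Y-Z|\le|Y-X||X-Z|\,,
\end{equation}
and the Pl\"unnecke--Ruzsa inequality states that
\begin{equation}\label{f:PR}
|kX-lX|\le(|X-X|/|X|)^{k+l}|X|\,.
\end{equation}
Let $\E(X_1,X_2,X_3,X_4)$ be the number of solutions of $x_1+x_2=x_3+x_4$ with $x_i\in X_i$. By the Cauchy--Schwarz inequality, whenever $\{i,j,k,l\}=[4]$ one has
\begin{equation}\label{f:CS4}
\E(X_1,X_2,X_3,X_4)^2\le\E(X_i,X_j)\E(X_k,X_l)\,,\qquad\E(X,Y)^2\le\E(X)\E(Y)\,.
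\end{equation}
Finally, since $\E(X,Y)=\sum_z|X\cap(Y+z)|^2$, some set $Z=X\cap(Y+z)$ has size at least $\E(X,Y)/(|X||Y|)$. Applying \eqref{f:tri} with $Z$ as the middle set, we get, as in \cite[Section 3]{GS},
\begin{equation}\label{f:link}
|X-Y|\le\frac{|X-X|\,|Y-Y|\,|X|\,|Y|}{\E(X,Y)}\,.
\end{equation}

\section{The proof of the upper bounds}

We first cut $A$ into pieces, which we call {\it atoms}.

\begin{lemma}\label{l:atoms}
Let $\eta\in(0,1/2]$. Then $A=\Omega_0\sqcup P_1\sqcup\dots\sqcup P_m$, where $m\le2/\sqrt\eta$ and
\[
\E(\Omega_0)\le\eta|A|^3\,,\qquad|P_i|\ge\sqrt\eta\,|A|/2\,,\qquad|P_i-P_i|\le\eta^{-O(1)}|A|\,.
\]
Moreover, let $M\ge1/\eta$ and consider any graph on the atoms in which every edge $PP'$ satisfies $|P-P'|\le M|A|$. If $B$ is a union of atoms lying within distance $R$ of a given atom, then $\D[B]\le M^{O(R+1)}$.
\end{lemma}
\begin{proof}
Let $X$ be the part of $A$ not yet covered by atoms. If $\E(X)\le\eta|A|^3$, put $\Omega_0=X$ and stop. Otherwise apply Theorem \ref{t:BSG} to $X$ with the parameter $|X|^3/\E(X)\le1/\eta$. It gives a new atom $P\subseteq X$ with $|P|\ge\frac12(\E(X)/|X|)^{1/2}\ge\sqrt\eta\,|A|/2$ and $|P-P|\ll\eta^{-4}|A|$. This proves the first part.

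Any two atoms $P,P'\subseteq B$ are joined by a path of length at most $2R$. Using \eqref{f:tri} along this path, we obtain $|P-P'|\le M^{O(R+1)}|A|$. There are at most $m^2$ such pairs and $|B|\ge\sqrt\eta\,|A|/2$. Hence $|B-B|\le M^{O(R+1)}|B|$, and it remains to apply \eqref{f:PR}.
\end{proof}

The next lemma is the region growing argument of \cite{Aw,LR}, adapted to weights on cliques. Single vertices count as cliques. For a set $\B$ of vertices, $w(\B)$ denotes the total weight of the cliques contained in $\B$.

\begin{lemma}\label{l:grow}
Let the cliques of a finite graph carry non--negative weights with sum $W$, and let every vertex have weight at least $w_0>0$. Then for any $\lambda>0$ there are disjoint sets of vertices $\mathcal C_1,\dots,\mathcal C_k$, with no edges between different sets, such that each of them lies in a ball of radius $2\lambda^{-1}\log(W/w_0)$ and $\sum_jw(\mathcal C_j)\ge e^{-\lambda}W$.
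\end{lemma}
\begin{proof}
Choose a vertex in the remaining graph and let $\B_r$ be the ball of radius $r$ around it in that graph. Take the first even $r\ge0$ with
\begin{equation}\label{f:rule1}
w(\B_{r+2})\le e^\lambda w(\B_r)\,.
\end{equation}
Then $w_0e^{\lambda r/2}\le W$, which bounds $r$ as required. Declare $\B_r$ to be the next set $\mathcal C_j$, delete $\B_{r+1}$ from the graph, and repeat until no vertices are left. Every clique destroyed at this step meets $\B_{r+1}$ and therefore lies in $\B_{r+2}$. Summing \eqref{f:rule1} over all steps, we get $W\le e^\lambda\sum_jw(\mathcal C_j)$.
\end{proof}

\begin{theorem}\label{t:upper}
Let $K\ge2$, $p\in(0,1)$ and $\omega=1-p$. Then
\[
\log\Delta(K,p)\ll\log(K/\omega)+\frac{\log^2(K/\omega)}{\log(1/p)}\,.
\]
\end{theorem}
\begin{proof}
Let $\E(A)\ge|A|^3/K$. Apply Lemma \ref{l:atoms} with $\eta=(\omega/32)^4/K$ and put $\xi=\eta^6$. Join two distinct atoms $P,P'$ if $\E(P,P')\ge\xi|A|^3$. By \eqref{f:link} the second part of Lemma \ref{l:atoms} applies to this graph with $M=\xi^{-O(1)}$.

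Call an additive quadruple of $A$ {\it good} if it avoids $\Omega_0$ and the atoms which it meets form a clique. By \eqref{f:CS4} the number of quadruples meeting $\Omega_0$ is at most
\[
4\E(\Omega_0)^{1/4}\E(A)^{3/4}\le4(\eta K)^{1/4}\E(A)=\omega\E(A)/8\,.
\]
If two of the atoms $P^{(1)},\dots,P^{(4)}$ are distinct and not adjacent, then \eqref{f:CS4} gives $\E(P^{(1)},\dots,P^{(4)})\le\sqrt\xi\,|A|^3$. So the number of other quadruples which are not good is at most
\[
m^4\sqrt\xi\,|A|^3\le16\eta K\E(A)\le\omega\E(A)/8\,.
\]

Give each clique a weight equal to the number of good quadruples which meet exactly the atoms of this clique. Then
\begin{equation}\label{f:W}
(1-\omega/4)\E(A)\le W\le|A|^3\,,
\end{equation}
and by \eqref{f:CS} each atom $P$ has weight $\E(P)\ge\eta^{O(1)}|A|^3$. Apply Lemma \ref{l:grow} with $\lambda=\frac12\log(1/p)$ and let $A_j$ be the union of the atoms in $\mathcal C_j$. We have
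\[
\sum_j\E(A_j)\ge\sqrt p\,(1-\omega/4)\E(A)\ge p\,\E(A)\,.
\]
The radii are $R\ll\lambda^{-1}\log(1/\eta)$, and Lemma \ref{l:atoms} gives $\log\D[A_j]\ll(R+1)\log(1/\xi)$. This is the required bound.
\end{proof}

Theorem \ref{t:upper} contains the upper bound of Theorem \ref{t:main}.

\medskip

\noindent\textit{Proof of Theorem \ref{t:reg}.}
Repeat the previous construction with $\eta=(\omega/32)^4/K$ and the smaller threshold $\xi=\eps\eta^6$; then \eqref{f:W} still holds. Lemma \ref{l:grow} with $\lambda=\omega/4$ gives sets $\mathcal C_j$ of radius $O(\omega^{-1}\log(K/\omega))$ such that
\begin{equation}\label{f:kept}
\sum_jw(\mathcal C_j)\ge(1-\omega/2)\E(A)\,.
\end{equation}

We claim that \eqref{f:kept} can also be achieved with radius $O((K/\omega)^{1/3})$. Put $\delta=\omega/4K$ and let $b_r|A|$ be the total size of the atoms in $\B_r$. Run the procedure of Lemma \ref{l:grow}, but instead of using \eqref{f:rule1} stop at the first $r\ge1$ with
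\begin{equation}\label{f:rule2}
w(\B_{r+2})-w(\B_r)\le\delta b_r|A|^3\,.
\end{equation}
The chosen balls are disjoint, so the total weight lost is at most $\delta|A|^3=\omega\E(A)/4$, and \eqref{f:kept} follows from \eqref{f:W}.

A clique in $\B_{r+2}$ which is not contained in $\B_r$ lies in $\B_{r+2}\setminus\B_{r-1}$. Hence the left--hand side of \eqref{f:rule2} is at most $(b_{r+2}-b_{r-1})^3|A|^3$, and as long as \eqref{f:rule2} fails we have
\[
b_{r+2}>b_{r-1}+(\delta b_{r-1})^{1/3}\,.
\]
Before we stop, the sequence $b_0,b_3,b_6,\dots$ therefore has at most $1+\beta^{2/3}\delta^{-1/3}$ terms in any interval $[\beta,2\beta)$. Since $\sqrt\eta/2\le b_r\le1$, summation over dyadic $\beta$ gives $r\ll\log(1/\eta)+\delta^{-1/3}\ll(K/\omega)^{1/3}$, as claimed.

Use whichever procedure gives the smaller radius, and let $A_j$ be the union of the atoms in $\mathcal C_j$. Then $(ii)$ follows from Lemma \ref{l:atoms}. Move into $\Omega$ the points not covered by these sets, and also all sets $A_j$ with $|A_j|<\sqrt{\omega/2K}\,|A|$. The total energy of the latter is at most $\sum|A_j|^3\le\omega\E(A)/2$. Together with \eqref{f:kept} this gives $(i)$ and $(iv)$. Finally, no edge joins $\mathcal C_i$ to $\mathcal C_j$, so by \eqref{f:CS4} and $(i)$
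\[
\E(A_i,A_j)\le m^4\xi|A|^3\le16\eps\eta^4|A|^3\le\eps(\omega/2K)^2|A|^3\le\eps|A_i|^2|A_j|^2/|A|\,.
\]
This is $(iii)$. \hfill$\Box$

\section{A counterexample}

In this section we prove the lower bound of Theorem \ref{t:main}.

\begin{theorem}\label{t:lower}
There is an absolute constant $c>0$ with the following property. Let $K$ be sufficiently large and $K^{-c}\le p\le1-K^{-1/3}$. Then there are arbitrarily large sets $A\subset\Z$ with $\E(A)\ge|A|^3/K$ such that any disjoint subsets $A_1,\dots,A_k\subseteq A$ with $\log\D[A_j]\le c\log^2K/\log(1/p)$ satisfy $\sum_j\E(A_j)<p\,\E(A)$.
\end{theorem}

The idea is as follows. Let $H<V$ be finite groups and let $P$ be the preimage in $V$ of a Sidon set in $V/H$ of nearly maximal size. A constant proportion of the energy of $P$ comes from differences lying in $H$, and a constant proportion comes from differences spread over $V$. So $P$ communicates strongly both with sets built on the same $H$ and with sets built in the same $V$. Each such link changes the underlying group by an index which can be a power of $K$. We place these sets along the edges of a cube of dimension about $\log K$. It is impossible to cut the cube cheaply into parts of small diameter, and this produces the second logarithm.

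We begin by reducing the problem to an isoperimetric one. Let $(P_x)_{x\in\X}$ be a finite family of subsets of $(\Z/Q\Z)^D$, all of the same size $h$. Call it {\it balanced} if for all $x,y\in\X$ the number of solutions of
\[
v_1+v_2=v_3+v_4\,,\qquad(v_2,v_3,v_4)\in P_y\times P_x\times P_y\,,
\]
is the same for every $v_1\in P_x$. Put
\[
\kappa(x,y)=\frac{\E(P_x,P_y)}{h^3}\,,\qquad\kappa(S,T)=\sum_{x\in S,\,y\in T}\kappa(x,y)\,,\qquad K_0=\frac{2^D|\X|^3}{\kappa(\X,\X)}\,.
\]
Since $\kappa(x,y)\le1$, we have $K_0\ge2^D|\X|$.

\begin{lemma}\label{l:transfer}
Let $(P_x)_{x\in\X}$ be balanced and let $\tau,f>0$. Suppose that $\kappa(S,S)\le f\kappa(S,\X)$ for every $S\subseteq\X$ such that $\kappa(x,y)\ge\tau$ for all $x,y\in S$. Put $f'=f+2K_0^{-2}$. Then there are arbitrarily large sets $A\subset\Z$ with $\E(A)\ge|A|^3/K_0$ such that any disjoint subsets $A_j\subseteq A$ with $\D[A_j]\le K_0^{-13}\tau^{-1}$ satisfy
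\[
\sum_j\E(A_j)\le\min\left\{2f',\frac{1+f'}2\right\}\E(A)\,.
\]
\end{lemma}
\begin{proof}
Regard $P_x$ as a subset of $\{0,\dots,Q-1\}^D$. For large $N$ put
\[
\tilde P_x=\{v+Qz: v\in P_x,\ z\in[N]^D\}\subset\Z^D\,,\qquad\tilde h=|\tilde P_x|=hN^D\,,
\]
and let $A=\bigsqcup_x\tilde P_x\times\{e_x\}\subset\Z^D\times\Z^\X$, where the $e_x$ are the standard basis vectors. This set is Freiman isomorphic to a set of integers, and such an isomorphism preserves the energies and doubling constants of all subsets. So it suffices to work with $A$. Below $o(1)$ refers to $N\to\infty$.

For $B\subseteq A$ let $B_x\subseteq\tilde P_x$ be the part of $B$ lying over $e_x$. Summing over ordered pairs, we have
\[
\E(B)=\sum_x\E(B_x)+2\sum_{x\neq y}\E(B_x,B_y)\,.
\]
Put $F(B)=\sum_{x,y}\E(B_x,B_y)$. Then $F(B)\le\E(B)\le2F(B)$, and a termwise comparison gives $\E(A)-\sum_j\E(A_j)\ge F(A)-\sum_jF(A_j)$. Thus it is enough to prove that
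\begin{equation}\label{f:goal}
F(A)\ge|A|^3/K_0\qquad\mbox{and}\qquad\sum_jF(A_j)\le f'F(A)\,.
\end{equation}

For $z\in[N]^D$ let $\psi(z)$ be the number of $z_2,z_3,z_4\in[N]^D$ with $z+z_2=z_3+z_4$, and put $\Psi=\sum_z\psi(z)\ge(2/3)^DN^{3D}$. In dimension one the number of such triples is at least $N^2/2$, and it changes by at most $N$ if $\pm1$ is added to one side of the equation. The carries in a solution modulo $Q$ belong to $\{-1,0,1\}^D$, and the family is balanced. Hence each point $v+Qz\in\tilde P_x$ is the first entry of
\begin{equation}\label{f:deg}
(1+o(1))\,h^2\kappa(x,y)\psi(z)
\end{equation}
of the quadruples counted by $\E(\tilde P_x,\tilde P_y)$, uniformly in $v$ and $z$. In particular, for large $N$,
\[
F(A)=(1+o(1))h^3\Psi\kappa(\X,\X)\ge2^{-D}\tilde h^3\kappa(\X,\X)=|A|^3/K_0\,.
\]
Also $\E(\tilde P_x,\tilde P_y)\le\kappa(x,y)\tilde h^3$, because a solution modulo $Q$ has at most $N^{3D}$ lifts.

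Now fix $j$, write $B=A_j$, and let $S_j=\{x:|B_x|\ge K_0^{-3}\tilde h\}$. For $x,y\in S_j$ inequality \eqref{f:CS} gives
\[
\D[B]\,|\X|\tilde h\ge|B+B|\ge|B_x+B_y|\ge\frac{K_0^{-12}\tilde h}{\kappa(x,y)}\,.
\]
Hence $\kappa(x,y)\ge\tau$, and our hypothesis applies to all subsets of $S_j$. Put
\[
\beta_j(x)=(h\Psi)^{-1}\sum_{v+Qz\in B_x}\psi(z)\,,
\]
so that $\sum_j\beta_j(x)\le1$. By \eqref{f:deg} and symmetry,
\[
\E(B_x,B_y)\le(1+o(1))h^3\Psi\kappa(x,y)\min\{\beta_j(x),\beta_j(y)\}\,.
\]
With $S_j(\theta)=\{x\in S_j:\beta_j(x)>\theta\}$ we have
\[
\sum_{x,y\in S_j}\kappa(x,y)\min\{\beta_j(x),\beta_j(y)\}=\int_0^1\kappa(S_j(\theta),S_j(\theta))\,d\theta\le f\sum_x\beta_j(x)\kappa(x,\X)\,.
\]
Summing over $j$, we see that the pairs $x,y\in S_j$ contribute at most $(f+o(1))F(A)$ to $\sum_jF(A_j)$.

For every other pair,
\[
\E(B_x,B_y)\le|B_x||B_y|\min\{|B_x|,|B_y|\}\le K_0^{-3}\tilde h|B_x||B_y|\,.
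\]
The total contribution of these pairs is at most $K_0^{-3}|A|^3\le K_0^{-2}F(A)$. This proves \eqref{f:goal} for large $N$.
\end{proof}

Let us construct the family. Let $L\ge1$ be an integer, let $d$ be an integer exceeding a large absolute constant, and put
\[
n=2^d\,,\qquad q=16n^2\,,\qquad Q=dq^L\,.
\]
In $\Z/Q\Z$ take the chain of subgroups $F_0<F_2<\dots<F_{2L}$, where $|F_{2i}|=q^i$ for $i<L$ and $F_{2L}$ is the whole group. The quotient $F_{2i}/F_{2i-2}$ is cyclic of order $q$ or $dq$. By the construction of Erd\H os and Tur\'an \cite{ET} there is a Sidon set of $n$ integers in $[0,8n^2)$, and it remains a Sidon set in this quotient. Let $F_{2i-1}$ be its preimage in $F_{2i}$, so that $|F_{2i-1}|=nq^{i-1}$. Note that $|F_{k+1}|\ge n|F_k|$ for all $k$.

If $k<l$, then $F_l$ is invariant under the subgroup generated by $F_k$. So each point of $F_k$ is the first entry of $|F_k||F_l|$ quadruples counted by $\E(F_k,F_l)$, and each point of $F_l$ is the first entry of $|F_k|^2$ quadruples counted by $\E(F_l,F_k)$. If $k=l$, then the corresponding number is $|F_k|^2$ for even $k$ and $(2n-1)|F_{k-1}|^2$ for odd $k$. In every case it does not depend on the point, and
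\begin{equation}\label{f:factor}
\frac{\E(F_k,F_l)}{(|F_k||F_l|)^{3/2}}=
\begin{cases}
(|F_k|/|F_l|)^{1/2}\,,&k<l\,,\\
1\,,&k=l\mbox{ even}\,,\\
(2n-1)/n^2\,,&k=l\mbox{ odd}\,.
\end{cases}
\end{equation}

Let $\X$ be the set of vectors $x=(x_1,x_1',\dots,x_d,x_d')\in\{0,\dots,2L\}^{2d}$ in which exactly one pair satisfies $x_j+x_j'=2L-1$ and every other pair is $(0,2L)$ or $(2L,0)$. Put
\[
P_x=\prod_{j=1}^dF_{x_j}\times F_{x_j'}\subseteq(\Z/Q\Z)^{2d}\,.
\]
All these sets have size $nq^{L-1}Q^{d-1}$. The family is balanced, and $\kappa(x,y)$ is the product of the factors \eqref{f:factor} over the $2d$ coordinates. Writing $\|\cdot\|$ for the $\ell_1$--norm, we have
\begin{equation}\label{f:decay}
\kappa(x,y)\le n^{-\|x-y\|/2}\,,\qquad\kappa(x,x)\ge1/n\,.
\end{equation}
Since $|\X|=d2^dL$, it follows that
\begin{equation}\label{f:K0}
2^{2d}L\le K_0\le2^{2d}|\X|^2n\le2^{6d}L^2\,.
\end{equation}

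The vectors in which all pairs are $(0,2L)$ or $(2L,0)$ are the vertices of a $d$--dimensional cube, and adjacent vertices are at distance $4L$. The set $\X$ consists of $2L$ points along each edge of this cube, obtained by letting the exceptional pair run through $(k,2L-1-k)$, $0\le k\le2L-1$. We call the points with $k=0$ and $k=2L-1$ the {\it ends} of the edge. Each end is at distance $1$ from one of the two vertices of the edge.

Put $w=n\kappa$. Formula \eqref{f:factor} gives the following values.
\begin{itemize}
\item We have $w(x,x)=2-1/n$.
\item For the points number $k$ and $k+1$ of one edge, $w=1$ if $k$ is even and $w=n^2/q=1/16$ if $k$ is odd.
\item For two different ends at the same vertex, $w=n^2/(dq)=1/(16d)$.
\end{itemize}
All vectors of $\X$ have the same sum of coordinates, and the last two items list all pairs at distance $2$. So all other pairs are at distance at least $4$. At most $(4d)^k$ integer vectors are at distance $k$ from a given one, and therefore \eqref{f:decay} gives
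\begin{equation}\label{f:row}
w(x,\X)\le2+1+\frac1{16}+\sum_{k\ge4}(4d)^kn^{1-k/2}\le4\,.
\end{equation}

For $y\in\X$ put $U(y)=\{x\in\X:\|x-y\|\le dL/2\}$.

\begin{lemma}\label{l:iso}
If $S\subseteq U(y)$, then $\kappa(S,S)\le(1-2^{-9}L^{-1})\kappa(S,\X)$.
\end{lemma}
\begin{proof}
Let $u_0$ be a vertex of the edge containing $y$, and orient all edges of the cube away from $u_0$. Every point of an edge is within distance $4L$ of both its vertices. Hence the vertices of any edge meeting $S$ are at most $d/8+2\le d/6$ steps from $u_0$, and so they have at most $d/6$ incoming edges.

Let $a$ be the number of edges contained in $S$, and let $b$ be the number of edges meeting both $S$ and its complement. For a vertex $u$ let $o_u$ and $i_u$ be the numbers of outgoing and incoming edges whose end at $u$ belongs to $S$. Put $s_u=o_u+i_u$, and let $\sigma$ be the sum of $s_u$ over the vertices with $s_u\le d/2$.

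If $s_u>d/2$, then $i_u\le d/6$ implies $i_u\le o_u/2$. An edge which has its first end in $S$ and its last end outside $S$ is counted by $b$. Therefore
\[
\sum_uo_u\le b+\sum_ui_u\le b+\sigma+\frac12\sum_uo_u\,.
\]
It follows that $a\le\sum_uo_u\le2b+2\sigma$, and hence $|S|\le2L(a+b)\le2L(3b+2\sigma)$. On the other hand,
\[
w(S,\X\setminus S)\ge\frac b{16}+\sum_u\frac{s_u(d-s_u)}{16d}\ge\frac b{16}+\frac\sigma{32}\ge\frac{|S|}{128L}\,.
\]
It remains to note that $w(S,\X)\le4|S|$ by \eqref{f:row}.
\end{proof}

Lemma \ref{l:iso} is enough when $p$ is close to $1$. For smaller $p$ we take $L=1$ and use the product family $(P_{x^{(1)}}\times\dots\times P_{x^{(t)}})$ indexed by $\X^t$. It is balanced, its matrix is $\kappa_t=\kappa^{\otimes t}$, and its parameter $K_0$ is the $t$--th power of the one in \eqref{f:K0}.

\begin{lemma}\label{l:tensor}
There are absolute constants $\gamma,c_1>0$ such that for $L=1$, every $t\ge1$ and every $S\subseteq\X^t$ of $\ell_1$--diameter at most $\gamma dt/2$ one has
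\[
\kappa_t(S,S)\le e^{-c_1t}\kappa_t(S,\X^t)\,.
\]
\end{lemma}
\begin{proof}
For $L=1$ the symmetries of the cube act transitively on $\X$ and preserve $\kappa$. So $\Pi(x,y)=\kappa(x,y)/\kappa(x,\X)$ is a symmetric stochastic matrix, and we must show that $\langle1_S,\Pi^{\otimes t}1_S\rangle\le e^{-c_1t}|S|$.

We first use the standard proof of Cheeger's inequality. Let $g\ge0$ be supported on a set $U(y)$, with $\sum_xg(x)^2=1$. Apply Lemma \ref{l:iso} to the level sets of $g^2$, and then the Cauchy--Schwarz inequality. This gives
\[
2^{-9}\le\frac12\sum_{x,x'}\Pi(x,x')\,|g(x)^2-g(x')^2|\le\sqrt{1-\langle g,\Pi g\rangle^2}\,.
\]
The entries of $\Pi$ are non--negative, so its restriction to $U(y)\times U(y)$ has operator norm at most $\rho:=\sqrt{1-2^{-18}}$.

Fix a point $(y^{(1)},\dots,y^{(t)})\in S$. For $I\subseteq[t]$ let $S_I$ consist of the points of $S$ such that $x^{(i)}\notin U(y^{(i)})$ precisely when $i\in I$. By the bound on the diameter, $S_I$ is empty unless $|I|\le\gamma t$. When we estimate $\langle1_{S_I},\Pi^{\otimes t}1_{S_J}\rangle$, each factor with $i\notin I\cup J$ may be restricted to $U(y^{(i)})$, and the other factors have norm $1$. Hence
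\[
\langle1_S,\Pi^{\otimes t}1_S\rangle\le\rho^{(1-2\gamma)t}\Big(\sum_{|I|\le\gamma t}|S_I|^{1/2}\Big)^2\le\rho^{(1-2\gamma)t}(e/\gamma)^{\gamma t}|S|\,.
\]
Taking $\gamma$ small enough, we obtain the result.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:lower}.}
First suppose that $\omega:=1-p\le2^{-12}$. Put $L=\lfloor2^{-12}/\omega\rfloor$ and $d=\lfloor\frac1{18}\log_2K\rfloor$. Since $\omega\ge K^{-1/3}$, bound \eqref{f:K0} gives $K_0\le K$. By \eqref{f:decay} and Lemma \ref{l:iso}, we can apply Lemma \ref{l:transfer} with
\[
\tau=n^{-dL/4}\,,\qquad f=1-2^{-9}L^{-1}\,.
\]
By \eqref{f:K0} we have $f'\le1-2^{-10}L^{-1}$. So subsets with doubling at most $K_0^{-13}\tau^{-1}$ keep a proportion of the energy not exceeding $1-2^{-11}L^{-1}\le1-2\omega<p$. Moreover $\log K_0\ll dL$, and therefore
\[
\log(K_0^{-13}\tau^{-1})\gg d^2L\gg\frac{\log^2K}\omega\ge\frac{\log^2K}{\log(1/p)}\,.
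\]

Now suppose that $p<1-2^{-12}$. Put $L=1$, $t=\lceil C\log(1/p)\rceil$ and $d=\lfloor(6t)^{-1}\log_2K\rfloor$, where $C$ is a large absolute constant. Then $t\ll\log(1/p)\le c\log K$, so $d$ is as large as we need provided $c$ is small enough. For the product family, $2^t\le K_0\le2^{6dt}\le K$. By \eqref{f:decay} and Lemma \ref{l:tensor}, we can apply Lemma \ref{l:transfer} with
\[
\tau=n^{-\gamma dt/4}\,,\qquad f=e^{-c_1t}\,.
\]
The proportion of the energy kept is at most $2f'\le2e^{-c_1t}+4^{1-t}$, which is less than $p$ for large $C$. Finally,
\[
\log(K_0^{-13}\tau^{-1})\gg d^2t\gg\frac{\log^2K}{\log(1/p)}\,.
\]
Decreasing $c$ if necessary, we obtain the theorem in both cases. \hfill$\Box$

\begin{remark}\rm
The lower bound also applies to the weaker conclusions listed in Theorem \ref{t:Sh}. Take $\omega=1/100$ and $\eps=(\omega/2K)^6$ there. By \eqref{f:CS4}, at most $4\sqrt\omega\,\E(A)$ quadruples meet $\Omega$. Since $k\le\sqrt{2K/\omega}$, at most $k^4\sqrt\eps\,|A|^3\le\omega\E(A)/2$ of the others meet two different components. Hence $\sum_j\E(A_j)\ge\E(A)/2$. By Theorem \ref{t:lower}, no bound better than $\log\D[A_j]\ll\log^2K$ is possible for these parameters, and Theorem \ref{t:reg} attains it.
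\end{remark}

\section{An application}\label{sec:app}

Green and Sisask used their lemma to count three--term progressions, and Elekes and Ruzsa studied sets with few sums along a graph. Our upper bound extends to both settings.

\begin{theorem}\label{t:app}
Let $A\subseteq\Gr$, $K\ge2$ and $\omega\in(0,1/2]$. Let $\Gamma\subseteq A^s$ be of one of the following two types.
\begin{itemize}
\item[$(a)$] We have $s=2$, $|\Gamma|\ge|A|^2/K$ and $|\{a+b:(a,b)\in\Gamma\}|\le K|A|$.
\item[$(b)$] We have $s\ge3$, $|\Gamma|\ge|A|^{s-1}/K$, and $\Gamma$ is the set of solutions in $A$ of $c_1a_1+\dots+c_sa_s=0$. Here the $c_i$ are non--zero integers and multiplication by each of them is injective on $\Gr$.
\end{itemize}
Then there are disjoint sets $A_1,\dots,A_k\subseteq A$ such that
\[
\sum_j|\Gamma\cap A_j^s|\ge(1-\omega)|\Gamma|\qquad\mbox{and}\qquad\log\D[A_j]\ll\omega^{-1}\log^2(K/\omega)\,.
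\]
In case $(b)$ the implied constant depends on the equation.
\end{theorem}
\begin{proof}
In case $(a)$ put $c_1=c_2=1$. All implied constants may depend on $c_1,\dots,c_s$. For $X,Y\subseteq A$ and $i\neq j$, the number of tuples in $\Gamma$ with $a_i\in X$ and $a_j\in Y$ is at most
\begin{equation}\label{f:count}
K^{3/2}|\Gamma|\left(\frac{\E(c_i\cdot X,c_j\cdot Y)}{|A|^3}\right)^{1/2}.
\end{equation}
Indeed, the Cauchy--Schwarz inequality bounds this number by $(K|A|\E(X,Y))^{1/2}$ in case $(a)$. In case $(b)$, after fixing $s-3$ of the other variables, it gives the bound $|A|^{s-3}(|A|\E(c_i\cdot X,c_j\cdot Y))^{1/2}$.

Apply Lemma \ref{l:atoms} with $\eta=(\omega/(4sK^{3/2}))^4$. Join distinct atoms $P,P'$ if $\E(c_i\cdot P,c_j\cdot P')\ge\eta^4|A|^3$ for some $i,j$. For such a pair, \eqref{f:link} bounds $|c_i\cdot P-c_j\cdot P'|$ by $\eta^{-O(1)}|A|$, and \eqref{f:PR} gives the same bound for $|P-c_i\cdot P|$ and $|c_j\cdot P'-P'|$. Two applications of \eqref{f:tri} now show that $|P-P'|\le\eta^{-O(1)}|A|$.

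By \eqref{f:count} and \eqref{f:CS4}, at most $sK^{3/2}\eta^{1/4}|\Gamma|=\omega|\Gamma|/4$ tuples meet $\Omega_0$. At most $s^2m^2K^{3/2}\eta^2|\Gamma|\le\omega|\Gamma|/4$ tuples meet two distinct non--adjacent atoms. Weight each clique by the number of remaining tuples which meet exactly its atoms, and add $\omega|\Gamma|/4m$ to the weight of every vertex.

Lemma \ref{l:grow} with $\lambda=\omega/4$ gives sets of atoms of radius $O(\omega^{-1}\log(K/\omega))$. After the added weight is subtracted, they still contain at least
\[
(1-\omega/4)(1-\omega/2)|\Gamma|-\omega|\Gamma|/4\ge(1-\omega)|\Gamma|
\]
tuples. The bound for the doubling constants follows from Lemma \ref{l:atoms}.
\end{proof}

\end{document}
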